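\documentclass[11pt,centertags,reqno,twoside]{amsart}
\usepackage{amssymb}
\usepackage{mathptmx}

\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\ri}{{\rm i}}
\newcommand{\re}{{\rm e}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\arctanh}{arctanh}

\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

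\begin{document}

\title[Optimal a priori bounds under $J$-self-adjoint perturbations]
{Optimal a priori bounds on the rotation\\ of spectral subspaces under\\
$J$-self-adjoint perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let the spectrum of a self-adjoint operator $A$ be split into two
sets at distance $d$, which may interlace in any way, and let $V$ be
an off-diagonal $J$-self-adjoint perturbation with
$\nu=\|V\|/d<1/2$. We estimate the maximal angle $\theta$ between the
spectral subspaces of $A$ and $A+V$. For $\nu\le1/3$ we prove that
$\tan\theta\le\tanh(\pi\nu/2)$, and that equality occurs for every
such $\nu$. For all $\nu<1/2$ the largest possible norm of the
perturbed spectral projections is shown to be $(1-4\nu^2)^{-1/2}$ up
to an additive error of at most $3/5$. For equidistant alternating
spectra, such as that of the harmonic oscillator, we find the optimal
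bound on $\theta$ for all $\nu<1/2$. It changes its form at
$\nu=0.3818\ldots$.
\end{abstract}

\maketitle

\section{Introduction}
\label{SIntro}

Consider a self-adjoint operator $A$, bounded or not, on a Hilbert
space $\fH$, and suppose that
\begin{equation}
\label{gap}
\spec(A)=\sigma_0\cup\sigma_1,\qquad \dist(\sigma_0,\sigma_1)=d>0.
\end{equation}
Let $\fH_0$ and $\fH_1$ be the corresponding spectral subspaces, and
let $J$ be the involution equal to $I$ on $\fH_0$ and to $-I$ on
$\fH_1$. We perturb $A$ by a bounded operator $V$ that is
off-diagonal, $VJ=-JV$, and $J$-self-adjoint, $V^*=JVJ$. If
$$
\nu=\|V\|/d<1/2,
$$
the spectrum of $L=A+V$ still consists of two separated parts
$\sigma'_0$ and $\sigma'_1$. We write $\fH'_0$ and $\fH'_1$ for the
associated spectral subspaces, and $\theta$ for the norm of the
operator angle between $\fH_j$ and $\fH'_j$. This norm is the same
for $j=0$ and $j=1$. The spectral projections $P'_j$ of $L$ are
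oblique, with $\|P'_j\|=1/\cos2\theta$.

Albeverio, Motovilov, and Shkalikov \cite[Theorem 5.8]{AMS} found the
optimal bound $\sin2\theta\le2\nu$ for the case where one of the sets
$\sigma_j$ lies in a finite or infinite gap of the other. In the
generic case, where only \eqref{gap} is known, they proved for
$\nu<1/\pi$ that $L$ is similar to a self-adjoint operator and
\begin{equation}
\label{old}
\tan\theta\le\tanh\Bigl(\frac12\arctanh(\pi\nu)\Bigr).
\end{equation}
Albeverio, Motovilov, and Tretter \cite{AMT} added bounds involving
the perturbed spectrum. For instance, if $\fH'_0$ is maximal
uniformly positive, then
$\tan\theta\le\frac\pi2\|V\|/\dist(\sigma_0,\sigma'_1)$. Later
Motovilov and Shkalikov \cite{MS} showed that the Riesz subspaces
arising from bounded spectral segments at mutual distances at least
$d$ form an unconditional basis under any perturbation of norm less
than $d/2$. The qualitative picture for $\nu<1/2$ is thus largely
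known. Our question is how large $\theta$ can actually be for a given
$\nu$ in the generic case.

Our main result, Theorem \ref{Tmain}, states that the inverse
hyperbolic tangent in \eqref{old} can be deleted:
\begin{equation}
\label{new1}
\tan\theta\le\tanh\frac{\pi\nu}{2}\qquad\text{for }\ \nu\le\frac13.
\end{equation}
Equality is attained for each of these $\nu$. Hence \eqref{new1} is
the optimal bound on the whole range of \eqref{old} and somewhat
beyond it. As $\nu\to1/\pi$, the right-hand side of \eqref{old} tends
to $1$, while that of \eqref{new1} tends to $0.462\ldots$. The same
theorem states that for all $\nu<1/2$ the operator $L$ is similar to
a self-adjoint one and
\begin{equation}
\label{new2}
\|P'_j\|=\frac1{\cos2\theta}\le\frac1{\sqrt{1-4\nu^2}}+\frac35.
\end{equation}
The first term on the right is attained by $2\times2$ matrices. So
\eqref{new2} gives the exact growth of the projections as
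$\nu\to1/2$, including the leading constant.

For equidistant alternating spectra,
\begin{equation}
\label{lattice}
\sigma_j\subset\lambda_0+d\,(2\bbZ+j),\qquad j=0,1,\quad\lambda_0\in\bbR,
\end{equation}
we answer the question completely. For $0<S<\pi/2$ and $0\le c\le1$
put
\begin{equation}
\label{FS}
F_S(c)=\gamma\coth(\gamma S)\cos(cS)+c\sin(cS),\qquad
\gamma=\sqrt{1-c^2},
\end{equation}
where $\gamma\coth(\gamma S)=1/S$ for $\gamma=0$. By Theorem
\ref{Tlattice}, the optimal bound for every $\nu<1/2$ is
\begin{equation}
\label{new3}
\sin2\theta\le\Bigl(\min_{0\le c\le1}F_{\pi\nu}(c)\Bigr)^{-1}.
\end{equation}
It reduces to $\tan\theta\le\tanh(\pi\nu/2)$ exactly when
$\nu\le S_0/\pi=0.3818\ldots$, where $S_0>0$ solves $S_0\tanh S_0=1$.
In particular, \eqref{new1} cannot be extended past $S_0/\pi$.

We expect \eqref{new3} to hold in the generic case as well, but we do
not prove this for $1/3<\nu<1/2$. On that interval the optimal
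generic bound on $\|P'_j\|$ is determined here only to within $3/5$.

As in \cite{AMS}, the subspace $\fH'_0$ is obtained as the graph of a
solution $K$ to an operator Riccati equation. To estimate $K$, we let
odd functions of it evolve under the group $\re^{\ri tA}$. Their mean
values have no frequencies in $(-d,d)$, and we apply to them a
nonlinear form of Bohr's inequality. The proof of that inequality
adapts H\"ormander's comparison with a periodic extremal function
\cite{Ho} and the standard proof of the Sturm--Hurwitz theorem (see
\cite{EN}). Commutators are expressed through divided differences, as
in the Daletskii--Krein formula (see \cite{BS}). The main work lies
in two trace norm estimates for the resulting kernels.

The paper is organized as follows. Section \ref{SRic} collects the
facts on the Riccati equation, and Section \ref{SBohr} contains the
inequality of Bohr type. The trace norm estimates are proved in
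Section \ref{SKer}. Section \ref{SMain} treats the generic case,
Section \ref{SLat} treats equidistant spectra, and Section \ref{SHO}
applies the results to the harmonic oscillator.

We use the following notation. The divided difference of a function
$f$ is $f[s,t]=(f(s)-f(t))/(s-t)$. For real symmetric kernels,
$\kappa\preceq\kappa'$ means that $\kappa'-\kappa$ is positive
semidefinite, and $f\otimes f$ is the kernel $f(s)f(t)$. Given a
probability measure $\mu$, we write $\av f=\int f\,d\mu$, and
$\|\kappa\|_\mu$ is the trace norm of the integral operator with
kernel $\kappa$ on $L_2(\mu)$. If $\kappa\succeq0$ is continuous on a
compact interval, then $\|\kappa\|_\mu=\int\kappa(t,t)\,d\mu(t)$ by
Mercer's theorem.

\section{Operator Riccati equation}
\label{SRic}

\begin{hypothesis}
\label{H}
The operators $A_0$ and $A_1$ are self-adjoint on Hilbert spaces
$\fH_0$ and $\fH_1$, and their spectra $\sigma_0$ and $\sigma_1$ are
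at distance $d>0$. The operator $B:\fH_1\to\fH_0$ is bounded. On
$\fH=\fH_0\oplus\fH_1$ we set
$$
A=\begin{pmatrix}A_0&0\\0&A_1\end{pmatrix},\qquad
V=\begin{pmatrix}0&B\\-B^*&0\end{pmatrix},\qquad L=A+V,
$$
and we assume that $0<\nu=\|V\|/d<1/2$.
\end{hypothesis}

By a solution of the Riccati equation
\begin{equation}
\label{Ric}
KA_0-A_1K+KBK=-B^*
\end{equation}
we mean a bounded operator $K:\fH_0\to\fH_1$ that maps $\Dom(A_0)$
into $\Dom(A_1)$ and satisfies \eqref{Ric} on $\Dom(A_0)$. Then $K^*$
solves the adjoint equation in the same sense \cite[Remark 2.2 and
Lemma 2.3]{AMS}. We associate with $K$ and $V$ the self-adjoint
off-diagonal operators
$$
X=\begin{pmatrix}0&K^*\\K&0\end{pmatrix},\qquad W=-\ri V.
$$
Two known results will be used.

\begin{theorem}[\cite{AMS}, Theorem 5.2 and Lemma 5.6]
\label{Tdiag}
Assume Hypothesis \ref{H}, and let $K$ solve \eqref{Ric} with
$\|K\|<1$. Then the operators
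\begin{align*}
\Lambda_0&=(I-K^*K)^{1/2}(A_0+BK)(I-K^*K)^{-1/2},\\
\Lambda_1&=(I-KK^*)^{1/2}(A_1-B^*K^*)(I-KK^*)^{-1/2}
\end{align*}
are self-adjoint, and $L=M\diag(\Lambda_0,\Lambda_1)M^{-1}$ with
$M=(I+X)(I-X^2)^{-1/2}$. The set $\sigma'_j=\spec(\Lambda_j)$ lies in
the closed $\|V\|$-neighborhood of $\sigma_j$. The graphs
$\fH'_0=\cG(K)$ and $\fH'_1=\cG(K^*)$ are the corresponding spectral
subspaces of $L$, and they are $J$-orthogonal.
\end{theorem}

In this situation $P'_0=M\diag(I,0)M^{-1}$ and $P'_1=I-P'_0$. With
$r=\|K\|$ one has
\begin{equation}
\label{angles}
\tan\theta=r,\qquad \|P'_j\|=\frac{1+r^2}{1-r^2}=\frac1{\cos2\theta},
\qquad \|M\|\,\|M^{-1}\|=\frac{1+r}{1-r}.
\end{equation}

\begin{theorem}[see \cite{AMS}, Theorem 4.9]
\label{TSyl}
Let $\Lambda_0$ and $\Lambda_1$ be self-adjoint operators whose
spectra are at distance $d'>0$. For every bounded $C$ the equation
$Y\Lambda_0-\Lambda_1Y=C$ has a unique solution, and
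$\|Y\|\le\frac{\pi}{2d'}\|C\|$.
\end{theorem}

Let $\cD$ be the algebra of bounded operators $T$ that map $\Dom(A)$
into itself and for which $AT-TA$ extends to a bounded operator
$[A,T]$. We call a function $\varphi$ \emph{admissible} if it is odd,
analytic in the unit disk, and real on $(-1,1)$. For such $\varphi$
put
$$
\kappa_\varphi(s,t)=(1-st)\,\varphi[s,t].
$$

\begin{lemma}
\label{Lcomm}
Let $K$ be as in Theorem \ref{Tdiag} and let $\varphi$ be admissible.
Then $\varphi(X)$ is a self-adjoint off-diagonal element of $\cD$. If
$\mu$ is the spectral measure of $X$ at a unit vector $u$, then
$$
\bigl|\bigl([A,\varphi(X)]u,u\bigr)\bigr|\le\|V\|\,\|\kappa_\varphi\|_\mu.
$$
\end{lemma}

\begin{proof}
Equation \eqref{Ric} and its adjoint say that $X\in\cD$ and
$\ri[A,X]=W-XWX$. Apply the Leibniz rule to the powers of $X$. Since
$\|X\|<1$ and $A$ is closed, we get $\varphi(X)\in\cD$ and
$$
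\ri[A,\varphi(X)]=\sum_{i,j\ge0}\kappa_{ij}X^iWX^j,
\qquad\text{where}\quad
\kappa_\varphi(s,t)=\sum_{i,j\ge0}\kappa_{ij}s^it^j.
$$
The operator $\varphi(X)$ is off-diagonal because $\varphi$ is odd.
The map $\Phi f=f(X)u$ is an isometry of $L_2(\mu)$ into $\fH$. The
number $\sum\kappa_{ij}(WX^ju,X^iu)$ is the trace of the product of
$\Phi^*W\Phi$ and the integral operator with kernel $\kappa_\varphi$.
It remains to note that $\|\Phi^*W\Phi\|\le\|V\|$.
\end{proof}

\section{An inequality of Bohr type}
\label{SBohr}

\begin{lemma}
\label{LBohr}
Let $N\ge2$ be an integer. Let $g$ be a real $2\pi N$-periodic $C^1$
function orthogonal to $\re^{\ri lt/N}$ for all integers $|l|<N$, and
put $g_0=\max|g|$. If $|g'|\le\Omega(g)$ for an even, positive,
continuous function $\Omega$, then
$$
\int_0^{g_0}\frac{dx}{\Omega(x)}\le\frac\pi2.
$$
\end{lemma}

\begin{proof}
After a translation and a change of sign we have $g(0)=g_0$. Put
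$F(x)=\int_0^x dy/\Omega(y)$ and suppose that $F(g_0)>\pi/2$. Define
a $2\pi$-periodic function $g_*$ by
$$
F(g_*(t))=F(g_0)\,(1-2|t|/\pi),\qquad |t|\le\pi.
$$
Since $g_*(t+\pi)=-g_*(t)$, this function has the same orthogonality
property as $g$.

The function $f=F\circ g-F\circ g_*$ has the sign of $g-g_*$, so
$(-1)^nf(n\pi)\le0$ for all $n$. Also
$|(F\circ g)'|\le1<2F(g_0)/\pi$, so $(-1)^nf$ is strictly increasing
on $[n\pi,(n+1)\pi]$. Hence $f$ has exactly one zero $t_n$ in this
interval, and $(-1)^nf>0$ on the possibly empty interval
$(t_n,t_{n+1})$. From $f(0)=0$ we get $t_0=0$ and $t_{2N-1}=2\pi N$.
The product
$$
h(t)=\prod_{n=1}^{2N-2}\sin\frac{t_n-t}{2N}
$$
also has the sign $(-1)^n$ on $(t_n,t_{n+1})$ for $0\le n\le2N-2$.
Thus $\int_0^{2\pi N}(g-g_*)h\,dt>0$. But $h$ is a linear combination
of the functions $\re^{\ri lt/N}$ with $|l|<N$, so this integral
vanishes, a contradiction.
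\end{proof}

\begin{theorem}
\label{TBohr}
Let $A$ be as in Hypothesis \ref{H}, and let $T\in\cD$ be
self-adjoint and off-diagonal with $\|T\|\le1$. Suppose that for some
$\omega>0$ and all unit vectors $u$,
$$
|([A,T]u,u)|\le\omega\sqrt{1-(Tu,u)^2}.
$$
Then $\arcsin\|T\|\le\pi\omega/(2d)$.
\end{theorem}

\begin{proof}
By scaling we may take $d=1$. The operator
$A^{(N)}=\lfloor NA\rfloor/N$ has its spectrum in $\frac1N\bbZ$ and
differs from $A$ by at most $1/N$ in norm. The spectra of its parts
in $\fH_0$ and $\fH_1$ are still at distance at least $1$. For a unit
vector $u$ put $u_t=\exp(-\ri tA^{(N)})u$ and $g(t)=(Tu_t,u_t)$. The
function $g$ is $2\pi N$-periodic. It has no frequencies in $(-1,1)$
because $T$ is off-diagonal. Moreover
$g'(t)=(\ri[A^{(N)},T]u_t,u_t)$, first for $u\in\Dom(A)$ and then for
all $u$ by density. Hence $|g'|\le\omega\sqrt{1-g^2}+2/N$, and Lemma
\ref{LBohr} gives
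$$
\int_0^{|(Tu,u)|}\frac{dx}{\omega\sqrt{1-x^2}+2/N}\le\frac\pi2.
$$
Let $N\to\infty$ and take the supremum over $u$.
\end{proof}

Applying this to $T=\varphi(X)$ and using Lemma \ref{Lcomm}, we obtain
the following.

\begin{corollary}
\label{Cred}
Let $K$ be as in Theorem \ref{Tdiag} and let $\|K\|\le r<1$. Let
$\varphi$ be admissible with $|\varphi|\le1$ on $[-r,r]$. Suppose
that
\begin{equation}
\label{ker}
\|\kappa_\varphi\|_\mu\le\beta\sqrt{1-\av\varphi^2}
\quad\text{for all probability measures $\mu$ on $[-r,r]$}.
\end{equation}
Then $\arcsin\varphi(\|K\|)\le\pi\beta\nu/2$.
\end{corollary}

\section{Trace norm estimates}
\label{SKer}

We verify \eqref{ker} for two choices of $\varphi$. The first one is
$\sin(3\arctanh t)$, on the interval where it increases from $-1$ to
$1$. Put
$$
r_0=\tanh\frac\pi6=0.48047\ldots,\qquad y_0=r_0^2=0.230854\ldots,
$$
and let $\kappa=\kappa_\phi$ with $\phi(t)=\frac13\sin(3\arctanh t)$.
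The next lemma says that, after a small correction, $\kappa$ has only
one positive square.

\begin{lemma}
\label{Lone}
For every $t_0\in[-r_0,r_0]$ there are a real function $\ell$ and a
continuous kernel $\cR\succeq0$ on $[-r_0,r_0]$ such that
$\kappa-\cR\preceq\ell\otimes\ell$ and
\begin{equation}
\label{Rbound}
\cR(t,t)\le\frac1{12}\Bigl(\frac{1-t^2/y_0}{1-t^2/2}\Bigr)^2(t-t_0)^2.
\end{equation}
\end{lemma}

\begin{proof}
We shall use the following Schur complement identity. Let $F$ be a
smooth symmetric kernel with $F(z,z)\ne0$. Let $F_1$ be the divided
difference of $F(\cdot,z)$ at $z$, and let $F_{11}$ be the divided
difference of $F$ at $z$ in both variables. Then
\begin{equation}
\label{Schur}
F(x,y)=\frac{F(x,z)F(y,z)}{F(z,z)}
+(x-z)(y-z)\Bigl(F_{11}(x,y)-\frac{F_1(x)F_1(y)}{F(z,z)}\Bigr).
\end{equation}

\emph{Step 1. Splitting off the endpoints.} Write
$\phi(t)=t\psi(t^2)/(1-t^2)$, so that
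$$
\psi(\tanh^2b)=\frac{2\sin3b}{3\sinh2b}.
$$
Define $D$ and $\chi$ by
$\psi(y)=\psi(y_0)-D(y-y_0)+(y-y_0)^2\chi(y)$. The equality
$\phi'(r_0)=0$ gives
\begin{equation}
\label{D}
D=\frac{(1+y_0)\psi(y_0)}{2y_0(1-y_0)}=\frac{\coth(\pi/3)}{3y_0}
=1.8494\ldots.
\end{equation}
With $x=s^2$ and $y=t^2$ we have
$\kappa(s,t)=\kappa^{\rm e}(x,y)+st\,\psi[x,y]$, where
$$
\kappa^{\rm e}(x,y)=\frac{x\psi(x)-y\psi(y)}{x-y}
+\frac{x\psi(x)}{1-x}+\frac{y\psi(y)}{1-y}.
$$
Substituting the expansion of $\psi$ and using \eqref{D}, we find
$$
\kappa^{\rm e}(y,y_0)=y_0D-(y-y_0)\rho(y),\qquad
\rho(y)=\frac{1-y_0}{1-y}\Bigl(\frac D{1+y_0}-y\chi(y)\Bigr).
$$
Apply \eqref{Schur} with $z=y_0$ to $\kappa^{\rm e}$ and to
$\psi[x,y]$. With
$\ell(t)=\kappa^{\rm e}(t^2,y_0)/\sqrt{y_0D}$ this gives
\begin{equation}
\label{split}
\kappa(s,t)=\ell(s)\ell(t)-\frac{s\psi[x,y_0]\;t\psi[y,y_0]}{D}
+\frac{y_0-x}{1-x/2}\cdot\frac{y_0-y}{1-y/2}\;G(s,t),
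\end{equation}
where $G=E-w\otimes w$ and
\begin{align*}
w(t)&=(1-y/2)\rho(y)/\sqrt{y_0D},\\
E(s,t)&=\Bigl(1-\frac x2\Bigr)\Bigl(1-\frac y2\Bigr)
\Bigl(\frac{x\chi(x)-y\chi(y)}{x-y}+st\,\chi[x,y]
+\frac{st\,\chi(x)\chi(y)}D\Bigr).
\end{align*}

\emph{Step 2. Taylor coefficients.} Write
$(1-y/2)\chi(y)=\sum_{n\ge0}q_ny^n$. We claim that
\begin{equation}
\label{q}
0.739<q_0<0.741,\qquad 0.088<q_1<0.09,\qquad
|q_n|\le0.036\quad(n\ge2).
\end{equation}
Let $\psi(y)=\sum f_ny^n$. The function $\psi$ satisfies
$$
4y(1-y)^2\psi''+2(1-y)(3-y)\psi'+13\psi=0.
$$
Hence $f_0=1$, $f_1=-13/6$, and
\begin{equation}
\label{rec}
2(n+1)(2n+3)f_{n+1}=(8n^2-13)f_n-2(n-1)(2n-3)f_{n-1}.
\end{equation}
We have $q_0=\chi(0)$ and $q_1=\chi'(0)-q_0/2$. To four decimal
places,
$$
\chi(0)=\frac{1-\psi(y_0)-y_0D}{y_0^2}=0.7400,\qquad
\chi'(0)=\frac{f_1+D+2y_0\chi(0)}{y_0^2}=0.4592.
$$
This proves the first two claims. For $n\ge2$,
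\begin{equation}
\label{qn}
q_n=\sum_{l\ge0}(l+1)y_0^l\,\tilde f_{n+l+2},\qquad
\tilde f_n=f_n-\tfrac12f_{n-1}.
\end{equation}
The recurrence \eqref{rec} gives the following rounded values:
$$
\begin{array}{c|ccccccccc}
n&4&5&6&7&8&9&10&11&12\\\hline
10^5\tilde f_n&2096&1143&611&235&-24&-195&-302&-366&-400
\end{array}
$$
For larger $n$ we use the classical integral
$$
\int_0^\infty\frac{\cos\lambda u\,du}{\cosh u+\cosh a}
=\frac{\pi\sin\lambda a}{\sinh\pi\lambda\,\sinh a}.
$$
With $\lambda=3/2$ and the substitution $\xi=\tanh(u/2)$ it becomes
$$
\psi(y)=c_*(1-y)\int_0^1\frac{\cos(3\arctanh\xi)}{1-\xi^2y}\,d\xi,
\qquad c_*=\frac{\sinh(3\pi/2)}{3\pi/2}<12.
$$
Therefore, for $n\ge13$,
$$
|\tilde f_n|\le12\int_0^1(1-\xi^2)\bigl|\xi^2-\tfrac12\bigr|\,\xi^{2n-4}\,d\xi
\le\frac{12}{(2n-3)(2n-1)}<0.021.
$$
Thus $|\tilde f_n|<0.021$ for all $n\ge4$, and \eqref{qn} yields
$|q_n|\le0.021/(1-y_0)^2<0.036$.

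\emph{Step 3. Bounds on $G$.} We have
$$
w(t)=\frac{1-y_0}{\sqrt{y_0D}}\sum_{n\ge0}w_nt^{2n},\qquad
\frac{1-y_0}{\sqrt{y_0D}}=1.1771\ldots,
$$
where $w_0=D/(1+y_0)=1.5025\ldots$ and
$w_n=w_0/2-(q_0+\dots+q_{n-1})$ for $n\ge1$. By \eqref{q},
$|w_n|\le0.04\,n$ for $n\ge1$. Summing the series gives
\begin{equation}
\label{w}
1.75\le w\le1.79,\qquad |w'|\le0.123\qquad\text{on }[-r_0,r_0].
\end{equation}

Next, $E=H+D^{-1}\zeta\otimes\zeta$ with $\zeta(t)=\sum q_nt^{2n+1}$.
The Taylor coefficients $H_{ij}=H_{ji}$ of $H$ vanish for odd $i+j$.
For $i+j=2n$ they are
$$
H_{00}=q_0,\quad H_{11}=q_1+\tfrac12q_0,\quad
H_{ij}=\begin{cases}q_n,&i\le1<j,\\
q_n-\frac12q_{n-1},&i,j\ge2.\end{cases}
$$
In particular $|H_{22}|\le0.081$, and $|H_{ij}|\le0.054$ for all
other $i,j\ge2$. Put $\omega_j=jr_0^{j-1}$. The sum of the $\omega_j$
over odd $j\ge3$ is $(1+y_0)/(1-y_0)^2-1<1.081$. The sum over even
$j$ is $2r_0/(1-y_0)^2<1.625$. Hence the Taylor coefficients $E_{ij}$
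of $E$ satisfy
\begin{align}
\sum_{j\ge1}|E_{0j}|\omega_j
&\le0.036\cdot1.625+0.054\,\omega_2<0.111,\notag\\
\sum_{i,j\ge1}|E_{ij}|\omega_i\omega_j
&\le0.461+0.072\cdot1.081+0.054\,(1.081^2+1.625^2)+0.027\,\omega_2^2\notag\\
&\qquad+D^{-1}(0.741+0.036\cdot1.081+0.054\,\omega_3)^2<1.14.\label{E11}
\end{align}
Together with \eqref{w} this gives, on $[-r_0,r_0]^2$,
\begin{equation}
\label{G}
\begin{split}
G&\le0.741+2r_0\cdot0.111+y_0\cdot1.14-1.75^2<-1.95,\\
|\partial_sG|&\le0.111+r_0\cdot1.14+1.79\cdot0.123<0.88.
\end{split}
\end{equation}

\emph{Step 4. Construction of $\cR$.} Apply \eqref{Schur} to $G$ with
$z=t_0$. The first term on the right is negative semidefinite by
\eqref{G}. Put $h_j(t)=(t^j-t_0^j)/(t-t_0)$, so that
$|h_j|\le\omega_j$. The contribution of $-w\otimes w$ to $G_{11}$ is
negative semidefinite. By the inequality between the arithmetic and
geometric means,
$$
G_{11}(s,t)\preceq\sum_{i,j\ge1}E_{ij}h_i(s)h_j(t)
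\preceq\sum_{i,j\ge1}|E_{ij}|\frac{\omega_j}{\omega_i}\,h_i(s)h_i(t).
$$
The last kernel is positive semidefinite, and its diagonal is at most
$1.14$ by \eqref{E11}. Hence $G\preceq\cR_0$ for a continuous kernel
$\cR_0\succeq0$ with
$$
\cR_0(t,t)\le\Bigl(1.14+\frac{0.88^2}{1.95}\Bigr)(t-t_0)^2
\le1.54\,(t-t_0)^2.
$$
Let $\cR$ be the last term of \eqref{split} with $G$ replaced by
$\cR_0$. Then $\kappa-\cR\preceq\ell\otimes\ell$, and \eqref{Rbound}
holds because $1.54\,y_0^2<1/12$.
\end{proof}

\begin{theorem}
\label{Tsine}
The function $\varphi(t)=\sin(3\arctanh t)$ satisfies \eqref{ker}
with $r=r_0$ and $\beta=3$.
\end{theorem}

\begin{proof}
For $s=\tanh a$ and $t=\tanh b$ with $|a|,|b|\le\pi/6$ we have
\begin{equation}
\label{km}
\kappa(s,t)=\cos\tfrac32(a+b)\cdot m(a-b),\qquad
m(h)=\tfrac23\sin\tfrac32h\,\coth h.
\end{equation}
Let $|h|\le\pi/3$, so that $h^2<1.1$. The bounds
$\frac49\sin^2\frac32h\le h^2(1-\frac34h^2+\frac9{40}h^4)$ and
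$h\coth h\le1+\frac13h^2$ give
\begin{equation}
\label{m}
1-m(h)^2\ge\frac{h^2}{12}+\frac{59h^4}{360}-\frac{h^6}{15}-\frac{h^8}{40}
\ge\frac{h^2}{12}+\frac{h^4}{24}\ge\frac{\sinh^2h}{12}.
\end{equation}

If $|\av\varphi|=1$, then $\mu$ is concentrated at one endpoint, where
$\kappa(t,t)=\cos3b=0$, and \eqref{ker} is trivial. Otherwise choose
$t_0=\tanh b_0$ with $|b_0|<\pi/6$ and $\sin3b_0=\av\varphi$. Take
$\cR$ from Lemma \ref{Lone}. Since $\cR\succeq0$ and
$\cR(t_0,t_0)=0$, we have $\cR(\cdot,t_0)=0$. The kernel $\kappa-\cR$
has at most one positive square and is positive at $(t_0,t_0)$. Its
Schur complement at $t_0$ is therefore negative semidefinite, that
is,
$$
\kappa\preceq\kappa_+:=
\frac{\kappa(\cdot,t_0)\otimes\kappa(\cdot,t_0)}{\cos3b_0}+\cR.
$$

Put $\xi=t/r_0$. Convexity of $\arctanh$ on $[0,1)$ gives
$3|b|\le\pi|\xi|/2$. By the product formula for the cosine,
$\cos3b\ge\cos(\pi\xi/2)\ge(1-\xi^2)^2$. Also
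$$
\frac{(t-t_0)^2}{(1-t^2/2)^2}\le\frac{(t-t_0)^2}{(1-t^2)(1-t_0^2)}
=\sinh^2(b-b_0).
$$
Hence \eqref{Rbound} and \eqref{m} imply
$\cR(t,t)\le\bigl(1-m(b-b_0)^2\bigr)\cos3b$. Since
$\cos3b\cos3b_0\le\cos^2\frac32(b+b_0)$, it follows from \eqref{km}
that
$$
\kappa_+(t,t)\le\frac{\cos^2\frac32(b+b_0)}{\cos3b_0}.
$$
The kernel $\kappa$ is the difference of the positive semidefinite
kernels $\kappa_+$ and $\kappa_+-\kappa$. Therefore
$$
\|\kappa\|_\mu\le\int\bigl(2\kappa_+(t,t)-\cos3b\bigr)\,d\mu
\le\int\frac{1-\sin3b_0\sin3b}{\cos3b_0}\,d\mu=\sqrt{1-\av\varphi^2}.
$$
As $\kappa_\varphi=3\kappa$, the theorem follows.
\end{proof}

The second choice of $\varphi$ serves for large values of $\|K\|$.

\begin{theorem}
\label{Trat}
Let $0<r<1$ and suppose that $k=(1-r^2)/(1+r^2)<5/8$. There is an
admissible $\varphi$ with $|\varphi|\le\varphi(r)=1$ on $[-r,r]$ that
satisfies \eqref{ker} with
$$
\beta=2\Bigl(1-\bigl(\tfrac1k-\tfrac35\bigr)^{-2}\Bigr)^{-1/2}.
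$$
\end{theorem}

\begin{proof}
Put $\xi=t/r$ and $z=1+\xi\in[0,2]$, and define
$$
e(t)=\frac{k(1-\xi^2)}{1-t^2},\qquad
\varphi(t)=\xi\Bigl(1+\frac{e(t)}{1+k}\Bigr)
=\frac1{r^2\sqrt{1-k^2}}\Bigl(t-\frac{k(1-r^2)\,t}{1-t^2}\Bigr).
$$
Direct computation gives
\begin{gather}
\label{phi1}
1-\varphi(t)=\frac{(1-\xi)^2(k+z)}{(1+k)(1-t^2)},\qquad
(1+k)(1-t^2)=2k+(1-k)z(2-z),\\
\label{phi2}
\sqrt{1-k^2}\,\kappa_\varphi(s,t)=1-st/r^2+e(s)+e(t).
\end{gather}
In particular $|\varphi|\le\varphi(r)=1$ on $[-r,r]$. Let
$u_1(t)=1-\xi$ and $u_2(t)=\frac12(1-\xi)+e(t)$. The kernel
\eqref{phi2} is the symmetric part of
$u_1(s)u_2(-t)+u_2(s)u_1(-t)$. For any $\lambda>0$ the
Cauchy--Schwarz inequality therefore yields
\begin{equation}
\label{CS}
\sqrt{1-k^2}\,\|\kappa_\varphi\|_\mu\le\av{h(t)}^{1/2}\av{h(-t)}^{1/2},
\qquad h=\lambda u_1^2+u_2^2/\lambda.
\end{equation}
Write $2\lambda=\sqrt{2p-1}$ with $p\ge1$. Then
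$$
2\lambda h(t)=(1-\xi)^2
\Bigl(p+\frac{2kz}{1-t^2}+\frac{2k^2z^2}{(1-t^2)^2}\Bigr).
$$
Compare this with \eqref{phi1}, estimating one factor $(1-t^2)^{-1}$
in the last term by $(1+k)/(2k)$. We see that
$h\le2\Gamma(1-\varphi)$ with $\Gamma=(p+\delta)/\sqrt{2p-1}$,
provided that for all $z\in[0,2]$
\begin{equation}
\label{quad}
2\delta(k+z)+2k(p-1-k)z+\bigl(p(1-k)-k(1+k)^2\bigr)z^2\ge0.
\end{equation}
By \eqref{CS}, condition \eqref{ker} then holds with the constant
$2\Gamma/\sqrt{1-k^2}$. This constant is at most $\beta$ if and only
if
\begin{equation}
\label{Gam}
\Gamma^2-1\le k^3Q(k),\qquad Q(k)=\frac{30-9k}{(5-8k)(5+2k)}.
\end{equation}
The function $Q$ increases on $(0,5/8)$. It remains to choose $p$ and
$\delta$ satisfying \eqref{quad} and \eqref{Gam}.

For $k\le0.32$ take $p=1+2k^2$ and $\delta=\frac12k^3(1-2k)$. The
left-hand side of \eqref{quad} is
$$
k^4(1-2k)-k^2(1-2k)(2-k)z+(1-2k-3k^3)z^2.
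$$
Its discriminant is nonpositive because $3k^2\le(1-2k)(1-k/4)$.
Moreover
$$
\Gamma^2-1=\frac{4k^4+2p\delta+\delta^2}{1+4k^2}\le k^3(1+2k)\le k^3Q(k),
$$
where the last step amounts to $5-29k+76k^2+32k^3\ge0$.

For $0.32\le k\le\sqrt2-1$ take $p=1+k$ and $\delta=0$. The left-hand
side of \eqref{quad} is $(1+k)(1-2k-k^2)z^2\ge0$, and
$$
\frac{\Gamma^2-1}{k^3}=\frac1{k(1+2k)}<1.91<Q(0.32).
$$

For $\sqrt2-1\le k<5/8$ take $p=k(1+k)(2+k)$ and $\delta=0$. The
left-hand side of \eqref{quad} is $k(1+k)(k^2+2k-1)z(2-z)\ge0$. Now
$\Gamma^2-1=(p-1)^2/(2p-1)$, so both sides of \eqref{Gam} increase
with $k$. Divide the interval at $0.46$ and $0.515$. At the right
ends of the three parts, $\Gamma^2-1$ is less than $0.185$, $0.317$,
and $0.641$. At their left ends, $k^3Q(k)$ exceeds $0.189$, $0.322$,
and $0.652$. This proves \eqref{Gam}.
\end{proof}

\section{The generic spectral disposition}
\label{SMain}

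We first estimate an arbitrary strictly contractive solution of the
Riccati equation. The estimate is then used to show that such a
solution exists.

\begin{lemma}
\label{Lapriori}
Assume Hypothesis \ref{H}, and let $K$ solve \eqref{Ric} with
$r=\|K\|<1$. Then
\begin{equation}
\label{apr}
\frac{1+r^2}{1-r^2}\le\frac1{\sqrt{1-4\nu^2}}+\frac35.
\end{equation}
If $r\le r_0$, then also $r\le\tanh(\pi\nu/2)$.
\end{lemma}

\begin{proof}
Let $k=(1-r^2)/(1+r^2)$. For $k\ge5/8$ the bound \eqref{apr} is
trivial. For $k<5/8$, Theorem \ref{Trat} and Corollary \ref{Cred}
give $\beta\nu\ge1$. This means $1-(1/k-3/5)^{-2}\le4\nu^2$, which is
\eqref{apr}. If $r\le r_0$, then Theorem \ref{Tsine} and Corollary
\ref{Cred} give $3\arctanh r\le3\pi\nu/2$.
\end{proof}

\begin{theorem}
\label{Tmain}
Assume Hypothesis \ref{H}. Then \eqref{Ric} has a solution $K$ with
$\|K\|<1$. The operator $L$ is similar to a self-adjoint operator,
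and its spectral projections satisfy
\begin{equation}
\label{main2}
\|P'_j\|=\frac1{\cos2\theta}\le\frac{d}{\sqrt{d^2-4\|V\|^2}}+\frac35,
\qquad j=0,1.
\end{equation}
If $\|V\|\le d/3$, then
\begin{equation}
\label{main1}
\tan\theta\le\tanh\frac{\pi\|V\|}{2d}.
\end{equation}
\end{theorem}

\begin{proof}
Replace $B$ by $\tau B$, where $0\le\tau\le1$. We construct a norm
continuous family of strictly contractive solutions $K_\tau$,
starting from $K_0=0$. By \eqref{apr} there is a number $r_*<1$,
independent of $\tau$, that bounds the norm of every such solution.

Suppose that $K=K_\tau$ has been found. Put $Z_0=A_0+\tau BK$ and
$Z_1=A_1-\tau KB=(A_1-\tau B^*K^*)^*$. By Theorem \ref{Tdiag}, these
operators are similar to self-adjoint ones with spectra at distance
at least $d-2\|V\|$. Both similarities have condition number at most
$(1-r_*^2)^{-1/2}$. By Theorem \ref{TSyl}, the equation
$YZ_0-Z_1Y=C$ is uniquely solvable, and
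$$
\|Y\|\le\|C\|/\delta,\qquad \delta=\tfrac2\pi(d-2\|V\|)(1-r_*^2).
$$
The operator $K+Y$ solves the Riccati equation for $\tau+\varepsilon$
if and only if
$$
YZ_0-Z_1Y=-\tau YBY-\varepsilon\bigl(B^*+(K+Y)B(K+Y)\bigr).
$$
Let $\varrho=\min\{(1-r_*)/2,\ \delta/(4\|V\|)\}$ and
$0\le\varepsilon\le\delta\varrho/(4\|V\|)$. Inverting the left-hand
side, we obtain a fixed point problem for a map of the ball
$\|Y\|\le\varrho$ into itself with Lipschitz constant at most $3/4$.
The fixed point is continuous in $\varepsilon$ and vanishes at
$\varepsilon=0$. It satisfies $\|K+Y\|<1$, and hence
$\|K+Y\|\le r_*$. The admissible step does not depend on $\tau$, so
finitely many steps reach $\tau=1$. Theorem \ref{Tdiag},
\eqref{angles}, and \eqref{apr} now give the similarity and
\eqref{main2}.

Let $\nu\le1/3$ and $\tau<1$. By Lemma \ref{Lapriori}, the inequality
$\|K_\tau\|\le r_0$ implies $\|K_\tau\|\le\tanh(\pi\tau\nu/2)<r_0$.
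Since $K_\tau$ is continuous and $K_0=0$, the latter bound holds for
all $\tau<1$. Letting $\tau\to1$ proves \eqref{main1}.
\end{proof}

\begin{remark}
By \eqref{angles}, the bound \eqref{main1} is equivalent to
$\|P'_j\|\le\cosh\pi\nu$, and also to the bound
$\|M\|\,\|M^{-1}\|\le\re^{\pi\nu}$ for the similarity transformation.
Example \ref{Ex} below, with $c=0$, gives equality for every $\nu$.
\end{remark}

\begin{remark}
If $\dim\fH_0=\dim\fH_1=1$, then $\sin2\theta=2\nu$ (see
\cite[Example 4.15]{AMS}), so that $\|P'_j\|=(1-4\nu^2)^{-1/2}$.
Thus the right-hand side of \eqref{main2} exceeds the optimal bound
by at most $3/5$, for every $\nu<1/2$.
\end{remark}

\section{Equidistant spectra}
\label{SLat}

In this section $S=\pi\nu$, and $F_S$ and $\gamma$ are as in
\eqref{FS}. We start with a bound on the evolution operator
$U(t)=\re^{\ri tA}\re^{-\ri tL}$.

\begin{lemma}
\label{Lreach}
Assume Hypothesis \ref{H} with $d=1$. Let $e\in\fH_j$ be a unit
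vector, and write $U(\pi)e=x+y$ with $x\in\fH_j$ and $y\in\fH_{1-j}$.
Then
$$
\Real(x,e)\ge\cos S\qquad\text{and}\qquad
\Real(x,e)\ge\|y\|\min_{0\le c\le1}F_S(c).
$$
\end{lemma}

\begin{proof}
Decompose $U(t)e=x(t)+y(t)$ in the same way. The operator
$W(t)=\re^{\ri tA}W\re^{-\ri tA}$ is self-adjoint, off-diagonal, and
of norm $\nu$. We have $x'=W(t)y$ and $y'=W(t)x$. Hence
$\|x\|^2-\|y\|^2=1$, and we can write
$$
\|x\|=\cosh\eta,\qquad\|y\|=\sinh\eta,\qquad
\Real(x,e)=\cosh\eta\cos\alpha.
$$
Here $\eta\ge0$ and $\alpha\in[0,\pi]$ are Lipschitz functions of $t$
that vanish at $t=0$. Almost everywhere we have $|\eta'|\le\nu$ and
$$
\eta'^2\sinh^2\eta+\alpha'^2\cosh^2\eta\le\|x'\|^2\le\nu^2\sinh^2\eta.
$$
Thus $|\alpha'|\le(\nu^2-\eta'^2)^{1/2}\tanh\eta$. We now argue as in
Clairaut's relation for geodesics on a surface of revolution. For
$c\in[0,1]$ the Cauchy--Schwarz inequality gives
$c\alpha'+(1-c^2\tanh^2\eta)^{1/2}\eta'\le\nu$. So the values at
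$t=\pi$ satisfy
\begin{equation}
\label{Clair}
c\alpha+I_c(\eta)\le S,\qquad
I_c(\eta)=\int_0^\eta\sqrt{1-c^2\tanh^2u}\,du.
\end{equation}
Taking $c=0$ gives $\eta\le S$. Taking $c=1$ gives
$\alpha\le S-\arctan\sinh\eta$, and hence
$$
\Real(x,e)\ge\cos S+\sin S\sinh\eta.
$$
This proves the first claim. If $\sinh\eta\le S$, it also gives
$\Real(x,e)\ge F_S(1)\sinh\eta$.

If $\eta=S$, then \eqref{Clair} gives $c\alpha=O(c^2)$ as $c\to0$.
So $\alpha=0$ and $\Real(x,e)=F_S(0)\sinh\eta$.

In the remaining case $\sinh\eta=\sinh(\gamma S)/\gamma$ for some
$c\in(0,1)$. Differentiation with respect to $S$ verifies that
$$
I_c(\eta)=\gamma^2S+c\alpha_c,\qquad
\alpha_c=\arctan\Bigl(\frac c\gamma\tanh\gamma S\Bigr).
$$
By \eqref{Clair}, $\alpha\le cS-\alpha_c$. Since
$\cosh\eta\cos\alpha_c=\cosh\gamma S$ and
$\cosh\eta\sin\alpha_c=c\sinh\eta$, we conclude that
$\Real(x,e)\ge\cosh\eta\cos(cS-\alpha_c)=F_S(c)\sinh\eta$.
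\end{proof}

The extremal perturbations are provided by the following Dirac
system.

\begin{example}
\label{Ex}
Let $\fH_0=\fH_1=L_2(0,\pi)$, and let $A_j=-\ri\,d/dx$ with the
boundary condition $f(\pi)=(-1)^jf(0)$. Then $\sigma_j=2\bbZ+j$ and
$d=1$. Fix $\nu\in(0,1/2)$, and let $c\in[0,1)$ satisfy
\begin{equation}
\label{crit}
c\cos cS\,\cosh\gamma S=\gamma\sin cS\,\sinh\gamma S.
\end{equation}
The value $c=0$ is always allowed. Put $s=\nu(2x-\pi)\in[-S,S]$. Let
$B$ and $K$ be the operators of multiplication by
$\ri\nu\re^{-\ri cs}$ and by
$$
K(s)=\re^{\ri cs}\,
\frac{\gamma\sinh\gamma s-\ri c\cosh\gamma s}{\cosh\gamma s+\gamma},
$$
respectively. Then $\|V\|=\nu$, and one checks that
$$
2\,\frac{dK}{ds}=\re^{\ri cs}-\re^{-\ri cs}K^2,\qquad
K(-s)=-\overline{K(s)},\qquad
|K(s)|^2=\frac{\cosh\gamma s-\gamma}{\cosh\gamma s+\gamma}.
$$
By \eqref{crit} the number $K(S)$ is real, so $K(S)=-K(-S)$. Hence
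$K$ maps $\Dom(A_0)$ into $\Dom(A_1)$, and the differential equation
is \eqref{Ric}. Since $\|K\|=|K(S)|<1$, we obtain
$\cos2\theta=\gamma/\cosh\gamma S$. Using \eqref{crit} again,
$$
\sin2\theta=\sqrt{c^2+\gamma^2\tanh^2\gamma S}=1/F_S(c).
$$
For $c=0$ this reads $\tan\theta=\tanh(\pi\nu/2)$.
\end{example}

\begin{theorem}
\label{Tlattice}
Assume Hypothesis \ref{H} and \eqref{lattice}. Then
\begin{equation}
\label{latb}
\sin2\theta\le\Bigl(\min_{0\le c\le1}F_{\pi\nu}(c)\Bigr)^{-1},
\end{equation}
and equality is attained for every $\nu\in(0,1/2)$. Let
$S_0=1.1996\ldots$ be the positive root of $S_0\tanh S_0=1$. For
$\nu\le S_0/\pi$ the bound \eqref{latb} is equivalent to
\eqref{main1}. For every $\nu\in(S_0/\pi,1/2)$ there is a
perturbation that violates \eqref{main1}.
\end{theorem}

\begin{proof}
We may take $d=1$ and $\lambda_0=0$. Then $\re^{\ri\pi A}=J$, so
$U:=U(\pi)=J\re^{-\ri\pi L}$. The subspaces $\fH'_0$ and $\fH'_1$ are
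$J$-orthogonal and invariant under $\re^{-\ri\pi L}$. Hence
\begin{equation}
\label{orth}
(Uf_0,f_1)+(Uf_1,f_0)=0\qquad\text{for }f_0\in\fH'_0,\ f_1\in\fH'_1.
\end{equation}
Let $K$ be the solution from Theorem \ref{Tmain} and $r=\|K\|$. Take
a sequence of pairs of unit vectors $e_j\in\fH_j$ along which
$Ke_0-re_1\to0$ and $K^*e_1-re_0\to0$. Put $U_{ij}=(Ue_j,e_i)$. For
$f_0=e_0+Ke_0$ and $f_1=K^*e_1+e_1$, equality \eqref{orth} becomes
$$
2r\,(U_{00}+U_{11})=-(1+r^2)(U_{10}+U_{01})+o(1).
$$
By Lemma \ref{Lreach}, $\Real U_{jj}\ge|U_{1-j,j}|\min F_S$ and
$\Real U_{jj}\ge\cos S>0$. Take real parts, divide by
$\Real(U_{00}+U_{11})$, and pass to the limit. This gives
$2r/(1+r^2)\le1/\min F_S$, which is \eqref{latb}.

For $0<c<1$ we have
$$
F_S'(c)=\frac{(\gamma S\coth\gamma S-1)\sin cS}{\gamma\tanh\gamma S}\,\Delta(c),
\qquad \Delta(c)=c\cot cS-\gamma\tanh\gamma S,
$$
and the factor in front of $\Delta$ is positive. As
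$\Delta(1)=\cot S>0$, the minimum of $F_S$ is attained at $c=0$ or at
a zero of $\Delta$ in $(0,1)$. In both cases \eqref{crit} holds, and
Example \ref{Ex} gives equality in \eqref{latb}.

Note that $\Delta(0)=1/S-\tanh S$ and $F_S(0)=\coth S$, and that
\eqref{main1} is equivalent to $\sin2\theta\le\tanh S$. If $S>S_0$,
then $\Delta(0)<0$, so $\min F_S<\coth S$ and the extremal example
violates \eqref{main1}. If $S\le S_0$, then $\Delta(0)\ge0$, and the
partial fraction expansion of the cotangent gives
\begin{align*}
\frac{d\Delta}{d(c^2)}
&=\frac S2\Bigl(\frac{\tanh\gamma S}{\gamma S}+\frac1{\cosh^2\gamma S}\Bigr)
-\sum_{n\ge1}\frac{2S\pi^2n^2}{(\pi^2n^2-c^2S^2)^2}\\
&\ge\frac S2-\frac S3\Bigl(1-\frac{S_0^2}{\pi^2}\Bigr)^{-2}>0.
\end{align*}
Here we used that the first bracket decreases in $\gamma S$ and
equals $1$ at $\gamma S=S_0$. Hence $F_S$ is increasing, and
$\min F_S=\coth S$.
\end{proof}

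\begin{remark}
\label{Rfinite}
The bounds \eqref{main1} and \eqref{latb} cannot be improved for
finite matrices, uniformly in their size. In Example \ref{Ex}, let
$\Pi_n$ be the spectral projection of $A$ for $[-2n,2n+1]$, and put
$L_n=A+\Pi_nV\Pi_n$. Then $\|\Pi_nV\Pi_n\|$ increases to $\nu$, and
$\re^{\pm\ri\pi L_n}\to\re^{\pm\ri\pi L}$ strongly. By Theorem
\ref{Tmain} these operators are similar to unitary ones, with
uniformly bounded condition numbers. Hence
$f(\re^{\ri\pi L_n})\to f(\re^{\ri\pi L})$ strongly for every
continuous function $f$ on the unit circle. Choose $f(z)=1$ for
$|\arg z|\le S$ and $f(z)=0$ for $|\arg(-z)|\le S$. This shows that
the spectral projections of $L_n$ converge strongly to those of $L$.
By \eqref{angles}, the corresponding angles satisfy
$\liminf\theta_n\ge\theta$.
\end{remark}

\section{Application to the harmonic oscillator}
\label{SHO}

Let $A=\frac12(-d^2/dx^2+x^2)$ on $L_2(\bbR)$, and let $\fH_0$ and
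$\fH_1$ be the subspaces of even and odd functions. Then $J$ is the
parity operator, and \eqref{lattice} holds with $d=1$ and
$\lambda_0=1/2$. Let $V$ be bounded, off-diagonal, and
$J$-self-adjoint. An example is a $\mathcal{PT}$-symmetric potential
$\ri b(x)$ with a bounded real odd function $b$.

In \cite[Section 6]{AMS} the bound \eqref{old} was obtained for this
model when $\|V\|<1/\pi$. By Theorem \ref{Tlattice},
$$
\tan\theta\le\tanh\frac{\pi\|V\|}2\qquad\text{for }\
\|V\|\le S_0/\pi=0.3818\ldots,
$$
and \eqref{latb} holds with $\nu=\|V\|$ whenever $0<\|V\|<1/2$. The
finite-rank perturbations of Remark \ref{Rfinite} can be transferred
to the span of the first $4n+2$ Hermite functions. Hence these bounds
are optimal for the oscillator, for each value of $\|V\|$, within the
class of all bounded off-diagonal $J$-self-adjoint perturbations.

\end{document}
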